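\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{remark*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Existence of bundles on non-K\"ahler elliptic surfaces]
{A short proof of the existence theorem for rank-2 bundles on non-K\"ahler elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a non-projective surface, a topological vector bundle may have no holomorphic structure even though its determinant has one. Br\^{\i}nz\u{a}nescu and Moraru determined the Chern classes of holomorphic rank-2 bundles on all minimal non-K\"ahler elliptic surfaces. We give a short proof of their theorem, multiple fibres included. The main observation is that a Poincar\'e bundle can be glued from two pieces near any curve in the relative Jacobian that contains no fibre. The same proof gives an existence criterion in every rank.
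\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Chern classes of holomorphic vector bundles on non-K\"ahler elliptic surfaces. Given a compact complex surface $X$, an integer $r\geq 2$ and a pair $(c_1,c_2)\in NS(X)\times\Z$, one asks for a holomorphic bundle with these invariants. If $X$ is projective, there always is one \cite{Schw}. Otherwise the discriminant
\[ \Delta(r,c_1,c_2):=\frac1r\left(c_2-\frac{r-1}{2r}\,c_1^2\right) \]
has to be non-negative, and its smallest values are in general out of reach of filtrable bundles \cite{BaL}. Non-negativity is sufficient on primary Kodaira surfaces \cite{ABT}; for K3 surfaces and surfaces of class VII, see \cite{TT}.

For a minimal non-K\"ahler elliptic surface $X\to B$ and $r=2$, the answer is due to Br\^{\i}nz\u{a}nescu and Moraru \cite{BM}. They attach to a line bundle $\delta$ on $X$ a rank-2 bundle $V_\delta$ on $B$, and express the least possible discriminant through the maximal degree $d$ of a line subbundle of $V_\delta$. Their proof uses the structure of the N\'eron--Severi and Picard groups of $X$ \cite{Br,BU}, a cyclic base change to remove the multiple fibres, and a structure theorem for rank-2 bundles modelled on \cite{FM}. Bundles are built as extensions when the spectral curve is reducible. When it is irreducible, they come from a line bundle on a second elliptic surface, and their Chern classes are found with the formulas of \cite{ABT}.

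Our proof needs none of these steps. It shows directly that a bundle with first Chern class $c_1(\delta)$ exists exactly when
\[ c_2\geq -d. \]
Since $b_1(X)$ is odd, $X$ carries a one-parameter family of flat line bundles that varies on every fibre. Over any period parallelogram, this family extends the usual Poincar\'e bundle across the finitely many fibres where $X$ has not been trivialised. A spectral curve containing no fibre has only finitely many points over these fibres, and one parallelogram holds them all. A single direct image then produces a bundle, whether the curve is smooth, singular, reducible or non-reduced. Its second Chern class is read off from one intersection number, and the same intersection number proves necessity.

Several ingredients are borrowed. The definition of the spectral curve by flat line bundles comes from \cite{BH,Mo,BM}; Fitting ideals are used for it in \cite{BHT}. The computation of its class and the use of elementary modifications to raise $c_2$ follow \cite{BM}. Pushing a Poincar\'e bundle forward from a possibly singular spectral cover is the construction of \cite{FMW} for fibrations with a section. The closest precedents for our gluing are the twisted Fourier--Mukai transforms of \cite{BM2,BHT}, both defined in the absence of multiple fibres. In particular, \cite{BM2} cancels the twist along a spectral curve by means of an explicit divisor, but takes the existence theorem from \cite{BM}. We assume no result of these papers.

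Section 2 constructs the Poincar\'e bundle, Section 3 defines the spectral curve and finds its class, and Section 4 proves the theorem of \cite{BM}, which is Theorem \ref{main} below. Since it costs nothing, we work in arbitrary rank until the last step. That spectral methods should apply in higher rank was anticipated in \cite{BM}.

\section{Line bundles}

Throughout, $\pi:X\to B$ is a minimal non-K\"ahler elliptic surface over a curve of genus $g$, and bundles are holomorphic. We use the following classical facts \cite{Kod,Mi,BPV,Br}.
\begin{itemize}
\item The number $b_1(X)$ is odd, and $c^2\leq0$ for all $c\in NS(X)$.
\item The smooth fibres of $\pi$ form a holomorphic fibre bundle with fibre an elliptic curve $T$. The other fibres are multiples of smooth elliptic curves.
\item We have $\chi(\cO_X)=0$, and $K_X$ is given by a divisor supported on fibres.
\end{itemize}

\begin{notation}
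The reduced fibre over $b\in B$ is $F_b$, and $E_b$ is the restriction to $F_b$ of a bundle $E$. ``General $b$'' means all but finitely many $b$. We fix an origin $o\in T$, put $T^*=\Pic^0(T)$, and let $\cP$ be the Poincar\'e bundle on $T\times T^*$. Pullbacks by projections of products are usually left implicit.
\end{notation}

For $c\in NS(X)$, the inequality $(c+kF_b)^2\leq0$ holds for all $k\in\Z$. Together with Riemann--Roch, this gives
\begin{equation}\label{RR}
c\cdot F_b=0\qquad\text{and}\qquad \chi(E)=\tfrac12c_1(E)^2-c_2(E)
\end{equation}
for every bundle $E$ on $X$. In particular, every $E_b$ has degree zero, and the $F_b$ are the only irreducible curves on $X$.

We also use Grauert's base change theorem in the following form \cite[Chapter III]{BS}. Let $f:Y\to Z$ be a proper flat map of complex manifolds with one-dimensional fibres, and let $\mathcal E$ be a bundle on $Y$. Locally on $Z$, there is a holomorphic matrix whose kernel and cokernel are $f_*\mathcal E$ and $R^1f_*\mathcal E$, and this remains true after any base change. A standard consequence is the seesaw principle: a line bundle on $Z\times T$ that is trivial on a dense set of fibres $\{z\}\times T$ comes from $Z$.

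Fix a non-empty finite set $S\subset B$ containing the images of the multiple fibres. Set $B^\circ=B\setminus S$ and $X^\circ=\pi^{-1}(B^\circ)$.

\begin{lemma}\label{flat}
There are an isomorphism $X^\circ\cong B^\circ\times T$ over $B^\circ$ and a line bundle $\cU$ on $X\times\C$, whose restrictions $L_w$ to $X\times\{w\}$ have $c_1(L_w)=0$, such that:

(i) For every $b$, the map $w\mapsto L_w|_{F_b}$ is a covering homomorphism $\C\to\Pic^0(F_b)$. For $b\in B^\circ$, it is a map $\varepsilon:\C\to T^*$ independent of $b$.

(ii) On $X^\circ\times\C$, we have $\cU\cong(\mathrm{id}\times\varepsilon)^*\cP$.
\end{lemma}

\begin{proof}
A neighbourhood of $F_b$ retracts onto $F_b$, and the nearby fibres map to $F_b$ as finite coverings of tori. So $R^1\pi_*\R$ is locally constant. Since $b_1(X)$ is odd, the exact sequence
\[ 0\to H^1(B,\R)\to H^1(X,\R)\to H^0(B,R^1\pi_*\R) \]
provides a class $u\in H^1(X,\R)$ that is non-zero on every $F_b$.

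The monodromy of $X^\circ\to B^\circ$ acts on $H^1(T,\R)$ by rotations and fixes $u|_T$, so it is trivial. Thus $X^\circ$ is a principal $T$-bundle. It is a product because $H^1(B^\circ,\cO)=H^2(B^\circ,\Z)=0$.

Let $\cU$ be the exponential of the class $wu\in H^1(X\times\C,\cO)$, where $w$ is the coordinate of $\C$. Then (i) holds because $H^1(F_b,\R)\to H^1(F_b,\cO)$ is bijective and $u|_{\{b\}\times T}$ does not depend on $b\in B^\circ$. By the seesaw principle, the two sides of (ii) differ by a line bundle on $B^\circ\times\C$. That line bundle is trivial, as $B^\circ\times\C$ is Stein and $H^2(B^\circ\times\C,\Z)=0$.
\end{proof}

The construction of vector bundles will rest on the following consequence.

\begin{proposition}\label{poincare}
Every finite subset of $T^*$ has an open neighbourhood $\Omega$ such that $\cP$ extends from $X^\circ\times T^*$ to a line bundle $\cQ$ on
\[ (X^\circ\times T^*)\cup(X\times\Omega). \]
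This bundle has degree zero on every curve $F_b\times\{\mu\}$ in its domain.
\end{proposition}

\begin{proof}
Choose a period parallelogram for $\varepsilon$ whose boundary misses the preimage of the finite set, and identify its interior with an open set $\Omega\subset T^*$. By Lemma \ref{flat}(ii), the bundles $\cP$ on $X^\circ\times T^*$ and $\cU$ on $X\times\Omega$ are isomorphic on the overlap $X^\circ\times\Omega$. Glue them; with two open sets there is no cocycle condition.
\end{proof}

\section{Holomorphic vector bundles}

A bundle on an elliptic curve is \emph{homogeneous} if it is an iterated extension of line bundles of degree zero, called its \emph{factors}. Every indecomposable bundle of degree zero is homogeneous \cite[Theorem 5]{At}.

\begin{lemma}\label{general}
If $E$ is a bundle on $X$, then $E_b$ is homogeneous for general $b$.
\end{lemma}

\begin{proof}
If $\pi_*E=0$, then the general $E_b$ has no sections. None of its indecomposable summands can then have positive degree, so they all have degree zero.

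If $\pi_*E\neq0$, some line bundle pulled back from $B$ maps non-trivially to $E$. The saturation of its image is a line bundle $L$, and $E/L$ agrees with the bundle $E'=(E/L)^{**}$ outside a finite set. The general $E_b$ is thus an extension of $E'_b$ by $L_b$. Since $\deg L_b=0$, we conclude by induction on the rank.
\end{proof}

\subsection{The spectral curve of a vector bundle}

Let $J=B\times T^*$ be the relative Jacobian, with projection $p:J\to B$ and zero section $B_0$. A divisor $D$ on $J$ is \emph{horizontal} if no fibre of $p$ is a component of it. We write $D_b$ for the divisor that $D$ cuts on $p^{-1}(b)=T^*$, when this is defined.

\begin{proposition}\label{spectral}
To every bundle $E$ on $X$ one can attach an effective divisor $D_E$ on $J$ with the following properties.

(i) If $E_b$ is homogeneous, then $D_E$ does not contain $p^{-1}(b)$. If moreover $b\in B^\circ$, then $(D_E)_b$ is the sum of the points of $T^*$ given by the factors of $E_b$.

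(ii) $D_E\cdot B_0=c_2(E)-\frac12c_1(E)^2$.
\end{proposition}

\begin{proof}
Consider the sheaf $\cR=R^1(\pi\times\mathrm{id})_*(E\otimes\cU^{-1})$ on $B\times\C$. Grauert's theorem presents it locally by a matrix $M$, which is square because the Euler characteristic on the fibres is zero. The functions $\det M$ generate the Fitting ideal of $\cR$, so they agree up to units. They vanish at $(b,w)$ exactly when $E\otimes L_w^{-1}$ has a non-zero section on the full fibre $\pi^*(b)=mF_b$.

Suppose that $E_b$ is homogeneous. On $mF_b$, the sheaf $E\otimes L_w^{-1}$ has a filtration with quotients $\mu\otimes\cO_X(-jF_b)\otimes L_w^{-1}$, where $0\leq j<m$ and $\mu$ is a factor of $E_b$. These are line bundles of degree zero on $F_b$, and by Lemma \ref{flat}(i) they are all non-trivial for $w$ outside a discrete set. So $\det M$ does not vanish identically on $\{b\}\times\C$. By Lemma \ref{general} such points $b$ exist, and hence $\det M$ defines a divisor $\widetilde D$ on $B\times\C$.

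By Lemma \ref{flat}(ii), the lattice $\ker\varepsilon$ preserves $\widetilde D$ over $B^\circ$. It also preserves each line $\{s\}\times\C$ with $s\in S$. It therefore preserves $\widetilde D$, which descends to a divisor $D_E$ on $J$. It remains to restrict $\widetilde D$ in the two directions, using the fact that on a smooth curve the order of $\det M$ is the length of the cokernel of $M$.

(i) Restrict to $\{b\}\times\C$, with $b\in B^\circ$ and $E_b$ homogeneous. The zeroth direct images of the sheaves $\mu\otimes\cP^{-1}$ vanish, so the lengths add over the factors $\mu$ of $E_b$. Write the points of $T^*$ as $\cO_T(x-o)$. The cohomology of $\mu(o-x)$ is computed by the evaluation map $H^0(T,\mu(o))\to\mu(o)|_x$. As $x$ varies, this $1\times1$ matrix has one simple zero, at the point where $\cO_T(x-o)\cong\mu$.

(ii) Restrict to a curve $B\times\{w\}$ not contained in $\widetilde D$; its image in $J$ is homologous to $B_0$. Then $\pi_*(E\otimes L_w^{-1})=0$, and $R^1\pi_*(E\otimes L_w^{-1})$ is a torsion sheaf of length $D_E\cdot B_0$. By the Leray spectral sequence, this length is $-\chi(E\otimes L_w^{-1})=-\chi(E)$. Now apply \eqref{RR}.
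\end{proof}

\subsection{The class of the spectral curve}

For a line bundle $\delta$ on $X$, the proposition says that $\Sigma_\delta:=D_\delta$ is the section of $J$ given over $B^\circ$ by $b\mapsto\delta_b$. Fix a rank $r\geq2$ and put
\begin{equation}\label{V}
H_\delta:=\cO_J\big((r-1)B_0+\Sigma_\delta\big),\qquad V_\delta:=p_*H_\delta.
\end{equation}
Then $V_\delta$ is a rank-$r$ bundle on $B$; for $r=2$ it is the bundle of \cite{BM}. Let $d$ be the maximal degree of a line subbundle of $V_\delta$. Equivalently, $d$ is the maximal degree of a line bundle $N$ on $B$ for which $H_\delta\otimes p^*N^{-1}$ has a non-zero section.

\begin{lemma}\label{class}
Let $E$ be a rank-$r$ bundle with $\det E_b\cong\delta_b$ for general $b$. Then
\[ \cO_J(D_E)\cong H_\delta\otimes p^*N^{-1} \]
for a line bundle $N$ on $B$ of degree $-c_2(E)$.
\end{lemma}

\begin{proof}
For general $b$, the product of the factors of $E_b$ is $\delta_b$. By Abel's theorem, $\cO_J(D_E)$ and $H_\delta$ are then isomorphic on $p^{-1}(b)$, and the seesaw principle gives $N$. Since $B_0^2=0$ and $\Sigma_\delta=D_{\det E}$, Proposition \ref{spectral}(ii) yields
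\[ \deg N=D_{\det E}\cdot B_0-D_E\cdot B_0=-c_2(E). \qedhere \]
\end{proof}

\section{Existence theorems}

\subsection{Bundles with a given spectral curve}

We now go from curves to bundles.

\begin{proposition}\label{construction}
Let $C$ be a horizontal effective divisor on $J$, of degree $r\geq2$ over $B$. There is a rank-$r$ bundle $E$ on $X$ such that:

(i) $E_b$ is homogeneous for every $b\in B$, and $D_E=C$;

(ii) $E_b$ has a quotient line bundle of degree one for every $b\in B^\circ$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{poincare} to the points of the divisors $C_s$, $s\in S$. The domain of $\cQ$ then contains the complex subspace $W=X\times_BC$ of $X\times T^*$. The map $C\to B$ is finite and flat of degree $r$, and so is the projection $\rho:W\to X$. Hence
\[ E:=\rho_*(\cQ|_W) \]
is a rank-$r$ bundle, and $E_b$ is the direct image of $\cQ|_{F_b\times C_b}$.

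(i) A composition series of $\cO_{C_b}$ filters $E_b$ by line bundles of degree zero. For $b\in B^\circ$, these are the points of $C_b$, with their multiplicities. By Proposition \ref{spectral}(i), the divisor $D_E$ is horizontal and agrees with $C$ over $B^\circ$. So $D_E=C$.

(ii) Choose an effective divisor $Z\leq C_b$ of degree two. Then $E_b$ maps onto the direct image $E_Z$ of $\cP|_{T\times Z}$. If $Z$ is reduced, $E_Z$ is the sum of two distinct line bundles. If $Z=2\mu$, it is an extension of $\mu$ by $\mu$, whose class is the Kodaira--Spencer class of $\cP$ and so is non-zero. In either case, $\Hom(E_Z,\nu)$ has dimension one for $\nu\in Z$ and vanishes for all other $\nu\in T^*$.

A non-surjective map $E_Z\to\cO_T(o)$ factors through some $\cO_T(o-x)$. Such maps therefore fill at most two lines in $\Hom(E_Z,\cO_T(o))$. This space has dimension at least two by Riemann--Roch, so it contains a surjection.
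\end{proof}

To adjust the Chern classes, we use elementary modifications. Given a bundle $E$ and a quotient line bundle $\mu$ of $E_b$, the kernel $E'$ of $E\to\mu$ is again a bundle, and
\begin{equation}\label{modification}
\det E'=\det E\otimes\cO_X(-F_b),\qquad c_2(E')=c_2(E)+\deg\mu.
\end{equation}
The second formula follows from $\chi(E')=\chi(E)-\deg\mu$ and \eqref{RR}. Restriction to $F_b$ gives an exact sequence
\[ 0\to\mu\otimes\cO_X(-F_b)\to E'_b\to E_b\to\mu\to0. \]
So if $E_b$ is homogeneous and $\mu$ is its last factor, then $E'_b$ is homogeneous and $c_2(E')=c_2(E)$. Such a modification of degree zero can be repeated any number of times, on smooth and multiple fibres alike.

\subsection{Existence of vector bundles}

\begin{theorem}\label{anyrank}
Let $r\geq2$ and $c_2$ be integers, let $\delta$ be a line bundle on $X$, and let $d$ be the maximal degree of a line subbundle of the bundle $V_\delta$ of \eqref{V}. There is a rank-$r$ bundle on $X$ with Chern classes $c_1(\delta)$ and $c_2$ if and only if $c_2\geq-d$.
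\end{theorem}

\begin{proof}
Let $E$ be such a bundle. The line bundles with zero Chern class form a quotient of $H^1(X,\cO_X)$, hence a divisible group. Twisting $E$ by one of them, we may assume that $\det E=\delta$. As $D_E$ is effective, Lemma \ref{class} gives $-c_2\leq d$.

Conversely, suppose that $k:=c_2+d\geq0$. Take $N$ of degree $d$ and an effective divisor $C$ with $\cO_J(C)\cong H_\delta\otimes p^*N^{-1}$. It is horizontal, because removing a fibre from it would contradict the maximality of $d$. Let $E$ be the bundle given by Proposition \ref{construction}. By Abel's theorem, $\det E_b\cong\delta_b$ for $b\in B^\circ$. Since $D_E=C$, Lemma \ref{class} shows that $c_2(E)=-d$.

Fix a smooth fibre $F$ and put $\delta'=\delta\otimes\cO_X(kF)$. The line bundle $\det E\otimes\delta'^{-1}$ is trivial on the general fibre, so its direct image is non-zero. Twist $E$ by the pullback of a line bundle of large degree on $B$; this changes neither the $E_b$ nor, by \eqref{RR}, the number $c_2(E)$. We then have
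\[ \det E\cong\delta'\otimes\cO_X(G) \]
for an effective divisor $G$, necessarily of the form $\sum n_bF_b$. After $n_b$ modifications of degree zero along each $F_b$, we obtain a bundle with determinant $\delta'$ and second Chern class $-d$.

Finally, choose $k$ distinct fibres in $X^\circ$ that do not occur in $G$. By Proposition \ref{construction}(ii), we can make a modification with $\deg\mu=1$ along each of them. By \eqref{modification}, the result has first Chern class $c_1(\delta')-k[F]=c_1(\delta)$ in $H^2(X,\Z)$, and second Chern class $-d+k=c_2$.
\end{proof}

It remains to express the case $r=2$ in terms of the discriminant. Recall that a rank-2 bundle is \emph{filtrable} if it has a coherent subsheaf of rank one, and set
\[ m_{c_1}=m(2,c_1):=-\frac18\max_{a\in NS(X)}(c_1-2a)^2. \]

\begin{theorem}[Br\^{\i}nz\u{a}nescu--Moraru]\label{main}
Let $X\to B$ be a minimal non-K\"ahler elliptic surface and let $(c_1,c_2)\in NS(X)\times\Z$. Take a line bundle $\delta$ with $c_1(\delta)\in c_1+2NS(X)$ and $-c_1(\delta)^2/2=4m_{c_1}$, and let $d$ be the maximal degree of a line subbundle of $V_\delta=p_*\cO_J(B_0+\Sigma_\delta)$. Then $c_1$ and $c_2$ are the Chern classes of a holomorphic rank-2 bundle on $X$ if and only if
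\[ \Delta(2,c_1,c_2)\geq m_{c_1}-d/2. \]
When $\Delta(2,c_1,c_2)<m_{c_1}$, no such bundle is filtrable.
\end{theorem}

\begin{proof}
Write $c_1(\delta)=c_1+2a$. Twisting by a line bundle of class $a$ preserves the discriminant and takes $(c_1,c_2)$ to $(c_1(\delta),c_2')$, where $c_2'=c_2+c_1\cdot a+a^2$. Thus
\[ \Delta(2,c_1,c_2)=\tfrac12c_2'-\tfrac18c_1(\delta)^2=\tfrac12c_2'+m_{c_1}, \]
and the stated inequality is the condition $c_2'\geq-d$ of Theorem \ref{anyrank}.

A filtrable bundle $E$ is an extension $0\to L\to E\to L'\otimes I_Z\to0$, where $L,L'$ are line bundles and $Z$ has finite length $\ell(Z)$. Its discriminant is therefore
\[ -\tfrac18\big(c_1-2c_1(L)\big)^2+\tfrac12\ell(Z)\geq m_{c_1}. \qedhere \]
\end{proof}

\begin{remark*}
The estimate $\max\{0,2m_{c_1}-g/2\}\leq d\leq2m_{c_1}$ of \cite{BM} was not needed above, but it is easily recovered. First, $d\geq0$ because $H_\delta$ has a section. Next, a section of $J$ is disjoint from its translates, so $H_\delta^2=2\Sigma_\delta\cdot B_0=8m_{c_1}$. The curve $C$ in the proof of Theorem \ref{anyrank} has no component in common with a general translate, whence $0\leq C^2=8m_{c_1}-4d$. Lastly, Riemann--Roch on $J$ gives $\deg V_\delta=4m_{c_1}$, and a rank-2 bundle $V$ on $B$ always has a line subbundle of degree at least $(\deg V-g)/2$ by \cite{Na}.
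\end{remark*}

\begin{thebibliography}{FMW}

\bibitem[ABT]{ABT} M. Aprodu, V. Br\^{\i}nz\u{a}nescu and M. Toma, \emph{Holomorphic vector bundles on primary Kodaira surfaces}, Math. Z. \textbf{242} (2002), 63--73; arXiv:math/9909136.

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BaL]{BaL} C. B\u{a}nic\u{a} and J. Le Potier, \emph{Sur l'existence des fibr\'es vectoriels holomorphes sur les surfaces non-alg\'ebriques}, J. Reine Angew. Math. \textbf{378} (1987), 1--31.

\bibitem[BS]{BS} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[BPV]{BPV} W. Barth, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, Springer, 1984.

\bibitem[BH]{BH} P. J. Braam and J. Hurtubise, \emph{Instantons on Hopf surfaces and monopoles on solid tori}, J. Reine Angew. Math. \textbf{400} (1989), 146--172.

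\bibitem[Br]{Br} V. Br\^{\i}nz\u{a}nescu, \emph{Holomorphic vector bundles over compact complex surfaces}, Lecture Notes in Math. \textbf{1624}, Springer, 1996.

\bibitem[BHT]{BHT} V. Br\^{\i}nz\u{a}nescu, A. D. Halanay and G. Trautmann, \emph{Vector bundles on non-Kaehler elliptic principal bundles}, Ann. Inst. Fourier \textbf{63} (2013), 1033--1054; arXiv:1008.3365.

\bibitem[BM1]{BM} V. Br\^{\i}nz\u{a}nescu and R. Moraru, \emph{Holomorphic rank-2 vector bundles on non-K\"ahler elliptic surfaces}, Ann. Inst. Fourier \textbf{55} (2005), 1659--1683; arXiv:math/0306191.

\bibitem[BM2]{BM2} V. Br\^{\i}nz\u{a}nescu and R. Moraru, \emph{Twisted Fourier--Mukai transforms and bundles on non-K\"ahler elliptic surfaces}, Math. Res. Lett. \textbf{13} (2006), 501--514; arXiv:math/0309031.

\bibitem[BU]{BU} V. Br\^{\i}nz\u{a}nescu and K. Ueno, \emph{N\'eron--Severi group for torus quasi bundles over curves}, in: Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, 1996, 11--32.

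\bibitem[FM]{FM} R. Friedman and J. W. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem[FMW]{FMW} R. Friedman, J. W. Morgan and E. Witten, \emph{Vector bundles over elliptic fibrations}, J. Algebraic Geom. \textbf{8} (1999), 279--401; arXiv:alg-geom/9709029.

\bibitem[Kod]{Kod} K. Kodaira, \emph{On the structure of compact complex analytic surfaces I}, Amer. J. Math. \textbf{86} (1964), 751--798.

\bibitem[Mi]{Mi} Y. Miyaoka, \emph{K\"ahler metrics on elliptic surfaces}, Proc. Japan Acad. \textbf{50} (1974), 533--536.

\bibitem[Mo]{Mo} R. Moraru, \emph{Integrable systems associated to a Hopf surface}, Canad. J. Math. \textbf{55} (2003), 609--635.

\bibitem[Na]{Na} M. Nagata, \emph{On self-intersection number of a section on a ruled surface}, Nagoya Math. J. \textbf{37} (1970), 191--196.

\bibitem[Sch]{Schw} R. L. E. Schwarzenberger, \emph{Vector bundles on algebraic surfaces}, Proc. London Math. Soc. (3) \textbf{11} (1961), 601--622.

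\bibitem[TT]{TT} A. Teleman and M. Toma, \emph{Holomorphic vector bundles on non-algebraic surfaces}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 383--388; arXiv:math/0201236.

\end{thebibliography}
\end{document}
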